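\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bN}{\mathbf N}
\newcommand{\bK}{\mathbf K}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\crr}{\mathcal R}
\newcommand{\ct}{\mathcal T}
\newcommand{\cw}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathrm e}

\title{Explosion of continuum-tree-valued Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
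We study the explosion of the decreasing tree-valued process obtained by pruning L\'evy trees along an arbitrary right-continuous family of branching mechanisms of infinite variation. No moment, conservativity, Grey or smoothness condition is imposed. We give the joint law of the explosion time and of the process after this time. For the shifted family of Abraham and Delmas, we deduce that the process after explosion is an infinite tree pruned from an independent time on, for every critical branching mechanism. We then prove a converse: among continuous families, only the shifted ones have such a representation, up to time change and killing. We also give a substitute which holds for all continuous families. In particular, the total mass after explosion is the process of last zeros of a monotone family of L\'evy processes. In the shifted case it is also a time-changed subordinator, and its reciprocal is a subordinator only for the quadratic mechanism.
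\end{abstract}

\maketitle

\section{Introduction}

The genealogy of a continuous state branching process (CB) with branching mechanism $\psi$ is a L\'evy continuum random tree (CRT). It is coded by the exploration process of Le Gall and Le Jan \cite{LL,DL}. Cutting this tree at random marks, on its skeleton and on its nodes, leaves a smaller L\'evy CRT \cite{ADV}. If the marks appear progressively, one gets a decreasing tree-valued Markov process $(\ct_\theta)$. Its explosion time is
\[
A=\inf\{\theta;\ \sigma_\theta<+\infty\},
\]
where $\sigma_\theta$ is the total mass of $\ct_\theta$. The study of this time goes back to Aldous and Pitman \cite{AP} for Galton--Watson trees; see also \cite{ADHe}.

Abraham and Delmas \cite{AD} take a critical $\psi$ and give $\ct_\theta$ the shifted mechanism $\psi(\theta+\cdot)-\psi(\theta)$. The parameter ranges over an interval with left end point $\theta_\infty$. They assume $\theta_\infty<0$, which is an exponential moment condition, and they compute the law of $A$ and of the process after $A$ (Theorems 6.5 and 6.7 there). They prove that, given $A$, this process is a pruned infinite tree $(\ct^*_u)$ observed from a suitable time on (Theorem 8.1). If moreover the interval is open, it is distributed as $(\ct^*_{U+u},u\ge0)$ with $U$ independent (Corollary 8.2). For quadratic $\psi$, the mass of $\ct^*_u$ is the reciprocal of a stable subordinator with index $1/2$ (Proposition 9.1).

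For the same family, exit times are studied in \cite{ADHo}, and a version for forests is obtained in \cite{HW}. Li \cite{Li} introduced more general, so-called admissible, families of mechanisms. Bi and He \cite{BH} built the corresponding tree-valued processes and obtained the laws of $A$ and $\ct_A$. They assume a finite first moment, the Grey condition and continuous differentiability in $\theta$, and they conjecture that the first moment can be replaced by conservativity (Remark 2.4 there). Under a further condition on the family, they represent $\ct_A$ by a pruned infinite tree.

We consider here every right-continuous family $(\psi_\theta)$ whose increments are Bernstein functions. These are exactly the increments which the pruning of \cite{ADV} produces, with killing allowed in addition. We only keep the infinite variation assumption, under which the exploration process is defined. As in the ascension process of \cite{AP}, all trees of infinite mass are identified with a single state; we do not describe their geometry.

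Our first result is a formula for the excursion measure of the process (Theorem \ref{theo:main}). Pick $z$ according to the Lebesgue measure, and let $A$ be the first $\theta$ such that $\psi_\theta(z)\ge0$. After $A$, the process is the pruning of a size-biased tree along the mechanisms $\psi_\theta(z+\cdot)-\psi_\theta(z)$. The laws of $A$ and $\ct_A$ found in \cite{AD,BH} follow. For these laws, the conjecture of \cite{BH} is thus true, and even conservativity is superfluous.

We next determine when the representation by a pruned infinite tree holds (Theorem \ref{theo:iff}). For the shifted family it holds for every critical $\psi$, with no condition on $\theta_\infty$ (Corollary \ref{cor:all}). Conversely, if a continuous family is not a shifted one up to time change and killing, then no decreasing process at all can play the role of $(\ct^*_u)$. This is the case for the pruning on the skeleton as soon as $\psi$ is not quadratic.

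We then give a representation which holds for all continuous families (Theorem \ref{theo:last} and Corollary \ref{cor:last}). The infinite tree is replaced by a decreasing family $(X^\theta)$ of L\'evy processes with Laplace exponents $(\psi_\theta)$. Let $U$ be independent of it and distributed as $A$, and let $G$ be the last zero of $X^U$. The tree $\ct_A$ is coded by the Vervaat transform of $X^U$ on $[0,G]$, and
\[
(\sigma_t,\ t\ge A)\ \overset{(d)}{=}\ \bigl(\sup\{s<G;\ X^t_s>0\},\ t\ge U\bigr).
\]
In the quadratic case, this gives Proposition 9.1 of \cite{AD} by time inversion of Brownian motion. The Vervaat identity itself is classical \cite{V,Ch,M1,F}, and for a single $t$ the displayed equality amounts to Kendall's identity; the new point is the equality of processes. Adding a drift to a L\'evy process, or removing its jumps, was used to build fragmentations in \cite{B2,M1,M2}.

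Finally, in the shifted case, the mass of $(\ct^*_u)$ is a time change of a subordinator with Laplace exponent $\psi'\circ\psi^{-1}$ (Theorem \ref{theo:sub}). Its reciprocal is a subordinator only if $\psi$ is quadratic (Proposition \ref{prop:quad}).

Section \ref{sec:pruning} sets up the pruning. The explosion time is studied in Section \ref{sec:explosion}, and the representation by an infinite tree in Section \ref{sec:identity}. Section \ref{sec:last} is devoted to last passage times and Section \ref{sec:shift} to the shifted case.

\section{Pruning}\label{sec:pruning}

\subsection{Branching mechanisms}
A branching mechanism is a function on $[0,+\infty)$ of the form
\[
\psi(\lambda)=-\kappa+\tilde\alpha\lambda+\beta\lambda^2+\int_{(0,+\infty)}\bigl(\e^{-\lambda\ell}-1+\lambda\ell\ind_{\{\ell\le1\}}\bigr)\pi(d\ell),
\]
with $\kappa,\beta\ge0$, $\tilde\alpha\in\R$ and $\int(1\wedge\ell^2)\pi(d\ell)<+\infty$. We always assume infinite variation: $\beta>0$ or $\int_{(0,1)}\ell\,\pi(d\ell)=+\infty$. Then $\psi$ is strictly convex, analytic on $(0,+\infty)$, and $\psi(\lambda)/\lambda\to+\infty$. The killing rate $\kappa$ can be seen as the rate of nodes of infinite size.

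Let $\eta$ be the largest root of $\psi$, and $\psi^{-1}$ the inverse of $\psi:[\eta,+\infty)\to[0,+\infty)$. We call $\psi$ critical (resp., sub-critical) if $\kappa=0$ and $\psi'(0)=0$ (resp., $\psi'(0)>0$). So $\psi$ is (sub)critical if and only if $\eta=0$. For $z\ge0$, we set
\[
\psi^{(z)}(\lambda)=\psi(z+\lambda)-\psi(z).
\]
This mechanism has no killing, has L\'evy measure $\e^{-z\ell}\pi(d\ell)$, and is (sub)critical for $z\ge\eta$. We also use this notation for $z<0$ when $\int_{(1,+\infty)}\e^{-z\ell}\pi(d\ell)$ is finite.

A Bernstein function is a function $k+b\lambda+\int(1-\e^{-\lambda\ell})m(d\ell)$, with $k,b\ge0$ and $\int(1\wedge\ell)m(d\ell)<+\infty$. It is $O(\lambda)$ at infinity. An example is, for $z\ge0$,
\begin{equation}\label{eq:shift}
\psi^{(z)}(\lambda)-\psi(\lambda)=\kappa+2\beta z\lambda+\int(1-\e^{-\lambda\ell})(1-\e^{-z\ell})\pi(d\ell).
\end{equation}

\begin{defi}
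Let $\Theta$ be an open interval. A family $\Psi=(\psi_\theta,\theta\in\Theta)$ of branching mechanisms is a \emph{pruning family} if $\theta\mapsto\psi_\theta(\lambda)$ is right-continuous for every $\lambda$, and $\psi_\theta-\psi_q$ is a Bernstein function for all $q\le\theta$. It is \emph{continuous} if $\theta\mapsto\psi_\theta(\lambda)$ is continuous for every $\lambda$.
\end{defi}

We write $\kappa_\theta,\pi_\theta,\eta_\theta$ for the quantities attached to $\psi_\theta$. They are nonincreasing in $\theta$. By uniqueness in the L\'evy--Khintchine formula, there is a Radon measure $b$ on $\Theta$ such that
\[
\psi_\theta(\lambda)-\psi_q(\lambda)=\kappa_q-\kappa_\theta+b((q,\theta])\lambda+\int(1-\e^{-\lambda\ell})(\pi_q-\pi_\theta)(d\ell).
\]
Let $n(d\ell,dv)$ be the measure on $(0,+\infty)\times(\Theta\cup\{+\infty\})$ defined by $n(d\ell,v>\theta)=\pi_\theta(d\ell)$. For $z\ge0$, $\Psi^{(z)}=(\psi_\theta^{(z)},\theta\in\Theta)$ is again a pruning family. It has the same measure $b$, and $n$ is replaced by $\e^{-z\ell}n$.

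\subsection{Pruning of a (sub)critical CRT}
Let $\psi$ be (sub)critical, and let $X$ be a L\'evy process with $\E[\e^{-\lambda X_s}]=\e^{s\psi(\lambda)}$. Let $\N^\psi$ be the excursion measure of $X$ above its infimum $I$, for the local time $-I$. The exploration process $\rho=(\rho_s,s\ge0)$ is a c\`ad-l\`ag measure-valued functional of the excursion, and it codes the CRT \cite{DL}. The length $\sigma$ of the excursion is the mass of the tree, and a jump of size $\ell$ is a node of size $\ell$. Let $\P^\psi_\ell$ be the law of a Poisson forest with intensity $\ell\,\N^\psi$. For $\lambda,z\ge0$, we have (see \cite{AD}, Section 3.6)
\begin{equation}\label{eq:N}
\N^\psi[1-\e^{-\lambda\sigma}]=\psi^{-1}(\lambda)
\qquad\text{and}\qquad
\N^{\psi^{(z)}}=\e^{-\psi(z)\sigma}\,\N^\psi .
\end{equation}
We shall use the two main results of \cite{ADV}.

\begin{theo}[\cite{ADV}]\label{theo:ADV}
Mark the skeleton at rate $c\ge0$, and each node of size $\ell$ with probability $p(\ell)$, where $\int\ell p(\ell)\pi(d\ell)<+\infty$. Let $\tilde\rho$ be obtained from $\rho$ by skipping the individuals with a mark on their lineage, and let $\tilde\sigma$ be its length. Under $\N^\psi$, the process $\tilde\rho$ has distribution $\N^{\psi+\phi}$, where $\phi(\lambda)=c\lambda+\int(1-\e^{-\lambda\ell})p(\ell)\pi(d\ell)$. Given $\tilde\rho$, the removed pieces form a Poisson point measure with intensity $\tilde\sigma\,\bigl(c\,\N^\psi+\int p(\ell)\pi(d\ell)\P^\psi_\ell\bigr)$.
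\end{theo}

Let $\Psi$ be a pruning family such that $\psi_q$ is (sub)critical. Under $\N^{\psi_q}$, we put marks on the tree as in \cite{AD}, Section 5.1, each mark having a time $v>q$.
\begin{itemize}
\item On the skeleton, the marks are Poisson, with intensity $b(dv)$ per unit length.
\item Each node gets one mark, independently. For a node of size $\ell$, its time has law $n(dv\,|\,\ell,\,v>q)$.
\end{itemize}
Theorem \ref{theo:ADV} applies to the marks with time at most $\theta$, with $\phi=\psi_\theta-\psi_q$. Let $O_\theta\subset[0,\sigma]$ be the set of individuals with no such mark on their lineage. The set $O_{\theta+}=\bigcup_{t>\theta}O_t$ has a.e. the same Lebesgue measure as $O_\theta$, by \eqref{eq:N} and the right-continuity of $t\mapsto\psi_t^{-1}(1)$. So we can define the pruned process by
\[
\rho^\theta_s=\rho_{C^\theta_s},\qquad C^\theta_s=\inf\{r;\ \mathrm{Leb}(O_{\theta+}\cap[0,r])>s\},
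\]
with $\rho_\infty=0$. Let $\sigma_\theta$ be its length. As $t\downarrow\theta$, we have $C^t_s\downarrow C^\theta_s$, and therefore
\begin{equation}\label{eq:rc}
\sigma_t\uparrow\sigma_\theta\qquad\text{and}\qquad\rho^t_s\to\rho^\theta_s\quad\text{for all }s\ge0.
\end{equation}
We set $\crr_\theta=(\rho^t,t\ge\theta)$.

Now let $\Psi$ be any pruning family, $q\in\Theta$ and $z\ge\eta_q$. We denote by $\N^z_q$ the distribution of $\crr_q$ when this construction is applied to the family $\Psi^{(z)}$, starting from $\N^{\psi_q^{(z)}}$.

\begin{lem}\label{lem:prune}
Let $q\le\theta$ and $z\ge\eta_q$. Under $\N^z_q$, the process $\crr_\theta$ has distribution $\N^z_\theta$, and
\begin{equation}\label{eq:cond}
\N^z_q[\e^{-\lambda\sigma_q}\,|\,\crr_\theta]=\exp\bigl(-\sigma_\theta\,\psi_\theta^{(z)}\circ(\psi_q^{(z)})^{-1}(\lambda)\bigr).
\end{equation}
Furthermore,
\begin{equation}\label{eq:girs}
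\N^z_q=\e^{-\psi_q(z)\sigma_q}\,\N^{\eta_q}_q.
\end{equation}
\end{lem}

\begin{proof}
Condition on $\rho$ and on the marks with time at most $\theta$. The other marks on the tree coded by $\rho^\theta$ then follow the marking rule started at $\theta$. Hence, by Theorem \ref{theo:ADV}, $\crr_\theta$ has distribution $\N^z_\theta$, and it is independent of $\sigma_q$ given $\rho^\theta$. The exponential formula and \eqref{eq:N} show that the left-hand side of \eqref{eq:cond} is $\e^{-\sigma_\theta(\lambda+\phi(u))}$, with $\phi=\psi^{(z)}_\theta-\psi^{(z)}_q$ and $u=(\psi_q^{(z)})^{-1}(\lambda)$. This is \eqref{eq:cond}.

The mechanism $\psi_q^{(z)}$ is the shift of $\psi_q^{(\eta_q)}$ by $z-\eta_q$, and $\psi_q^{(\eta_q)}(z-\eta_q)=\psi_q(z)$. The law of the marks given $\rho$ does not depend on $z$. So \eqref{eq:girs} follows from \eqref{eq:N}.
\end{proof}

\subsection{Size-biased trees}
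For $z\ge\eta_q$ such that $\psi_q'(z)>0$, we set
\[
\K^z_q=\psi_q'(z)\,\sigma_q\,\N^z_q .
\]
This is a probability measure by \eqref{eq:N}. The condition $\psi'_q(z)>0$ only excludes the case where $z=0$ and $\psi_q$ is critical.

\begin{lem}\label{lem:K}
Under $\K^z_q$, the process $\crr_\theta$ has law $\K^z_\theta$ for every $\theta\ge q$, and $(\sigma_t,t\ge q)$ is Markov.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:cond} at $\lambda=0$ gives $\N^z_q[\psi_q'(z)\sigma_q\,|\,\crr_\theta]=\psi'_\theta(z)\sigma_\theta$, which proves the first claim. Let $q\le r\le\theta$. Under $\K^z_r$, the law of $\sigma_r$ given $\crr_\theta$ is the size-biased version of the law described by \eqref{eq:cond}. It depends only on $\sigma_\theta$, whence the Markov property.
\end{proof}

\section{The explosion time}\label{sec:explosion}

Let $\cd$ be the set of c\`ad-l\`ag measure-valued paths with length in $(0,+\infty)$. Let $\partial$ be an extra point, with infinite length, which stands for all the trees of infinite mass. Let $\cw$ be the set of families $(\rho^\theta,\theta\in\Theta)$ in $\cd\cup\{\partial\}$ such that:
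\begin{itemize}
\item $\theta\mapsto\sigma_\theta\in(0,+\infty]$ is nonincreasing, right-continuous and not identically infinite;
\item \eqref{eq:rc} holds whenever $\sigma_\theta<+\infty$.
\end{itemize}
We endow $\cw$ with the $\sigma$-field of the coordinates and set $A=\inf\{\theta\in\Theta;\ \sigma_\theta<+\infty\}$.

The excursion measure of the process pruned along $\Psi$ is a measure $\bN^\Psi$ on $\cw$ such that, for all $\theta\in\Theta$ and all measurable $F\ge0$,
\begin{equation}\label{eq:def}
\bN^\Psi\bigl[F(\crr_\theta)\ind_{\{\sigma_\theta<+\infty\}}\bigr]=\N^{\eta_\theta}_\theta[F(\crr_\theta)].
\end{equation}
By the Esscher transform, $\N^{\psi_\theta^{(\eta_\theta)}}$ describes the finite excursions of a L\'evy process with exponent $\psi_\theta$. So \eqref{eq:def} only says that the tree at time $\theta$, when it is finite, is a $\psi_\theta$-tree and is pruned afterwards as in Section \ref{sec:pruning}. The process of \cite{AD} satisfies \eqref{eq:def} (Lemma 6.2 there). So does the process of \cite{BH}, in terms of the coded trees.

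In the sequel, whenever $\bN^\Psi$ is used, we assume that
\begin{equation}\label{eq:complete}
\sup_{\theta\in\Theta}\eta_\theta=+\infty .
\end{equation}
This is no restriction, because any pruning family can be extended to the left so that \eqref{eq:complete} holds. Indeed, suppose that $\sup\eta_\theta<+\infty$. After a time change, $\theta_-=\inf\Theta$ is finite. As $q\downarrow\theta_-$, the characteristics of the Bernstein function $\psi_\theta-\psi_q$ increase, and its value at $\lambda\ge\sup\eta$ stays below $\psi_\theta(\lambda)$. Hence $\psi_q$ converges to a mechanism $\psi_{\theta_-}$, and we set $\psi_q=\psi_{\theta_-}-(\theta_--q)$ for $q<\theta_-$. The original process is the restriction of the extended one.

Let $\eta_*=\inf_\theta\eta_\theta$; it is $0$ if some $\psi_\theta$ is (sub)critical. For $z>\eta_*$, we set
\[
a(z)=\inf\{\theta\in\Theta;\ \psi_\theta(z)\ge0\}.
\]
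By \eqref{eq:complete}, $a(z)\in\Theta$. By right-continuity and convexity,
\begin{equation}\label{eq:a}
a(z)\le\theta\iff\psi_\theta(z)\ge0\iff z\ge\eta_\theta.
\end{equation}
Let $\bK^z$ be the probability measure on $\cw$ under which $\rho^\theta=\partial$ for $\theta<a(z)$ and $\crr_{a(z)}$ has law $\K^z_{a(z)}$.

\begin{theo}\label{theo:main}
There is a unique measure $\bN^\Psi$ on $\cw$ which satisfies \eqref{eq:def}, namely
\[
\bN^\Psi=\int_{\eta_*}^{+\infty}dz\ \bK^z .
\]
\end{theo}

\begin{proof}
The sets $\{\sigma_\theta<+\infty,\ \crr_\theta\in B\}$ form a $\pi$-system which generates the $\sigma$-field of $\cw$. Countably many sets $\{\varepsilon<\sigma_\theta<+\infty\}$ cover $\cw$, and \eqref{eq:def} gives each of them a finite mass. This proves uniqueness.

Fix $\theta$ and $F$. By \eqref{eq:a}, Lemma \ref{lem:K} and \eqref{eq:girs},
\[
\bK^z\bigl[F(\crr_\theta)\ind_{\{\sigma_\theta<+\infty\}}\bigr]
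=\ind_{\{z\ge\eta_\theta\}}\K^z_\theta[F(\crr_\theta)]
=\ind_{\{z\ge\eta_\theta\}}\N^{\eta_\theta}_\theta\bigl[F(\crr_\theta)\,\psi_\theta'(z)\sigma_\theta\,\e^{-\psi_\theta(z)\sigma_\theta}\bigr].
\]
In particular, $z\mapsto\bK^z$ is measurable. For every $r\in(0,+\infty)$, we have
\[
\int_{\eta_\theta}^{+\infty}\psi'_\theta(z)\,r\,\e^{-\psi_\theta(z)r}\,dz=1 .
\]
So Fubini's theorem gives \eqref{eq:def}.
\end{proof}

Under $\bK^z$ we have $A=a(z)$. By \eqref{eq:a}, $\{z;\ a(z)=\theta\}$ is an interval with end points $\eta_\theta$ and $\eta_{\theta-}$. This yields the next corollary.

\begin{cor}\label{cor:A}
We have $\sigma_A<+\infty$ $\bN^\Psi$-a.e., and $\bN^\Psi[A>\theta]=\eta_\theta-\eta_*$ for all $\theta\in\Theta$. Conditionally on $\{A=\theta\}$, the law of $\crr_A$ is
\[
\K^{\eta_\theta}_\theta\quad\text{if }\eta_{\theta-}=\eta_\theta,
\qquad\text{and}\qquad
\frac1{\eta_{\theta-}-\eta_\theta}\int_{\eta_\theta}^{\eta_{\theta-}}\K^z_\theta\,dz\quad\text{otherwise.}
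\]
\end{cor}

If $\Psi$ is continuous, so is $\eta$, because $\psi_\theta$ is negative on $(0,\eta_\theta)$ and positive on $(\eta_\theta,+\infty)$. Only the first case occurs then, and we use this version of the conditional law for every $\theta$ with $\eta_\theta>0$.

\begin{rem}
For $\psi_\theta(\lambda)=\lambda^2+\theta\sqrt\lambda$, $\theta<0$, no mechanism of the family is conservative. We get $\bN^\Psi[A>\theta]=|\theta|^{2/3}$, and the tree at time $A$ still has finite mass.
\end{rem}

\section{Distribution identity and its converse}\label{sec:identity}

Let $\psi$ be critical. Let $\Theta'$ be the set of $u\in\R$ such that $\int_{(1,+\infty)}\e^{-u\ell}\pi(d\ell)<+\infty$, and let $\theta_\infty=\inf\Theta'\le0$. By \eqref{eq:shift}, the \emph{shifted family} $(\psi^{(u)},u\in\Theta')$ has Bernstein increments. Let $(\rho^{*,u},u>0)$ code the pruning, along this family, of the infinite tree of \cite{AD}, Section 7.3. Let $\sigma^*_u$ be the length of $\rho^{*,u}$. All we need about it is Proposition 7.7 of \cite{AD}, which holds for every critical $\psi$:
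\begin{equation}\label{eq:kesten}
\text{for $u>0$, $(\rho^{*,t},t\ge u)$ has the law $\K^0_u$ associated with the shifted family.}
\end{equation}

In this section, $\Psi$ is a continuous pruning family such that $0\in\Theta$ and $\psi_0=\psi$. We assume that $\theta\mapsto\psi_\theta$ is one-to-one, that is, we discard the time intervals on which nothing is pruned. A nonzero Bernstein function is bounded below by a positive multiple of $1\wedge\lambda$. Hence $\eta$ is a decreasing homeomorphism from $\Theta\cap(-\infty,0]$ onto $[0,+\infty)$.

\begin{theo}\label{theo:iff}
Let $\theta_0\in[\inf\Theta,0)$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There is a continuous nondecreasing $\Theta'$-valued function $h$ such that $\psi_t=\psi^{(h(t))}-\kappa_t$ for all $t>\theta_0$.
\item[(ii)] There is a function $h$ such that, for every $\theta\in(\theta_0,0)$, conditionally on $\{A=\theta\}$, the process $(\rho^t,t\ge\theta)$ is distributed as $(\rho^{*,h(t)+\eta_\theta},t\ge\theta)$.
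\item[(iii)] There is a nonincreasing process $(\xi_u)$ with the following property. For $\bN^\Psi$-a.e. value $\theta\in(\theta_0,0)$ of $A$ and every $t\ge\theta$, the law of $\sigma_t$ given $\{A=\theta\}$ is the law of $\xi_u$ for some $u$.
\end{enumerate}
\end{theo}

We need a lemma before the proof. For $z>\eta_t$, let $\nu_{t,z}$ be the law of $\sigma_t$ under $\K^z_t$. By \eqref{eq:N},
\[
L(t,z):=\int\e^{-r}\,\nu_{t,z}(dr)=\frac{\psi_t'(z)}{\psi'_t\circ\psi_t^{-1}(1+\psi_t(z))}.
\]

\begin{lem}\label{lem:nu}
The function $L$ is continuous, and $\nu_{t,z}$ is stochastically nonincreasing in $t$ and in $z$. Moreover, $\nu_{t,z}=\nu_{t',z'}$ if and only if $\psi_t^{(z)}=\psi_{t'}^{(z')}$.
\end{lem}

\begin{proof}
If differentiable convex functions converge pointwise to a differentiable limit, then they and their derivatives converge locally uniformly. So $L$ is continuous. The monotonicity in $t$ follows from Lemma \ref{lem:K}. By \eqref{eq:girs}, increasing $z$ multiplies $\nu_{t,z}$ by a decreasing density, which gives the monotonicity in $z$.

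Let $\varphi_1=\psi_t^{(z)}$ and $\varphi_2=\psi_{t'}^{(z')}$. The Laplace transforms of the two laws are $\varphi_i'(0)(\varphi_i^{-1})'$. If they agree, then $\varphi_1(\lambda)=\varphi_2(c\lambda)$ for some $c>0$, and by symmetry we can assume $c\ge1$. Convexity gives $\varphi_1\ge c\,\varphi_2$. By \eqref{eq:shift} and the definition of a pruning family, $\varphi_1-\varphi_2=O(\lambda)$ at infinity, whereas $\varphi_2(\lambda)/\lambda\to+\infty$. Thus $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:iff}]
Assume (i), and let $\theta\in(\theta_0,0)$. For $t\ge\theta$, we have $\psi_t^{(\eta_\theta)}=\psi^{(h(t)+\eta_\theta)}$. Also $h(\theta)+\eta_\theta>0$, since $\psi'(h(\theta)+\eta_\theta)=\psi'_\theta(\eta_\theta)>0$. So the pruning along $\Psi^{(\eta_\theta)}$ is the pruning along the shifted family, read at the times $h(t)+\eta_\theta$. Then (ii) follows from Corollary \ref{cor:A} and \eqref{eq:kesten}. Clearly (ii) implies (iii), with $\xi=\sigma^*$.

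Assume (iii). By Theorem \ref{theo:main}, $\eta_A$ is distributed according to the Lebesgue measure. Using Corollary \ref{cor:A} and Lemma \ref{lem:K}, we get a dense subset $E$ of $\{\eta_\theta;\ \theta_0<\theta<0\}$ such that the laws $\nu_{t,z}$, for $z\in E$ and $z>\eta_t$, are totally ordered for the stochastic order. Two stochastically ordered laws which give the same mean to $\e^{-r}$ are equal. Therefore Lemma \ref{lem:nu} gives, for two such pairs,
\begin{equation}\label{eq:L}
L(t,z)=L(t',z')\quad\Longrightarrow\quad\psi_t^{(z)}=\psi_{t'}^{(z')}.
\end{equation}

Fix $\theta_0<q<r$. We claim that $\psi_r^{(0)}=\psi_q^{(\delta)}$ for some $\delta\ge0$. The set
\[
\Gamma=\bigl\{(t,\delta)\in[q,r]\times[0,+\infty);\ \psi_t^{(0)}=\psi_q^{(\delta)}\bigr\}
\]
is closed and contains $(q,0)$. It is bounded, since $\psi_q^{(\delta)}(1)\to+\infty$ as $\delta\to+\infty$. Choose $(t_1,\delta_1)\in\Gamma$ with $t_1$ maximal, and suppose that $t_1<r$. Then $\psi_r^{(0)}\ne\psi_{t_1}^{(0)}$.

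Pick $z\in E$ with $z>\eta_q$. By analyticity, $\psi_r^{(z)}\ne\psi_{t_1}^{(z)}$, so Lemma \ref{lem:nu} gives $L(t_1,z)<L(r,z)$. By the same lemma, $L(t_1,\cdot)$ is continuous and strictly increasing. Hence there is $z'\in E$, $z'>z$, such that
\[
L(t_1,z)<L(t_1,z')<L(r,z).
\]
By continuity, $L(t,z)=L(t_1,z')$ for some $t\in(t_1,r)$. Then \eqref{eq:L} gives $\psi_t'(z+\lambda)=\psi'_{t_1}(z'+\lambda)$ for $\lambda\ge0$, and by analyticity for $\lambda>-z$. This means that
\[
\psi_t^{(0)}=\psi_{t_1}^{(z'-z)}=\psi_q^{(\delta_1+z'-z)},
\]
which contradicts the maximality of $t_1$. The claim is proved.

Taking $q=0$ or $r=0$, we get, for every $t>\theta_0$, some $h(t)\in\Theta'$ such that $\psi_t+\kappa_t=\psi_t^{(0)}=\psi^{(h(t))}$. The map $t\mapsto\psi_t^{(0)}(1)$ is continuous and nondecreasing, and $u\mapsto\psi^{(u)}(1)$ is continuous and strictly increasing. So $h$ is continuous and nondecreasing, and (i) holds.
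\end{proof}

\begin{rem}
The pruning on the skeleton corresponds to $\psi_\theta(\lambda)=\psi(\lambda)+\theta\lambda$, $\theta\in\R$. The L\'evy measure does not depend on $\theta$, so (i) holds if and only if $\pi=0$.
\end{rem}

We now apply the theorem to the family of \cite{AD}. If $\theta_\infty\notin\Theta'$, we take $\Theta=\Theta'$ and $\psi_\theta=\psi^{(\theta)}$. Then $\psi(\theta)\to+\infty$ as $\theta\downarrow\theta_\infty$ (\cite{AD}, Lemma 5.9), so \eqref{eq:complete} holds. If $\theta_\infty\in\Theta'$, we take $\Theta=\R$ and extend the family by $\psi_\theta=\psi^{(\theta_\infty)}-(\theta_\infty-\theta)$ for $\theta<\theta_\infty$. In both cases, the explosion time of \cite{AD} is
\[
A'=\inf\{\theta\in\Theta';\ \sigma_\theta<+\infty\}=A\vee\theta_\infty.
\]
For $u>0$, we set $\check u=\inf\{\theta\in\Theta';\ \psi(\theta)\le\psi(u)\}$.

\begin{cor}\label{cor:all}
Let $\psi$ be any critical branching mechanism. Let $U$ be independent of the infinite tree and its marks, with $\sigma$-finite distribution
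\[
\Bigl(1-\frac{\psi'(u)}{\psi'(\check u)}\,\ind_{\{\check u>\theta_\infty\}}\Bigr)du\qquad\text{on }(0,+\infty).
\]
Then $(\rho^{A'+t},t\ge0)$ is distributed under $\bN^\Psi$ as $(\rho^{*,U+t},t\ge0)$.
\end{cor}

\begin{proof}
Statement (i) holds with $h(t)=t\vee\theta_\infty$, and (ii) holds with the same $h$. So, given $A$, the process is distributed as $(\rho^{*,u+t},t\ge0)$, where $u=A'+\eta_A$. The equation $\psi_A(\eta_A)=0$ reads $\psi(u)=\psi(A')+\kappa_A$, and $\kappa_A>0$ only if $A'=\theta_\infty$. Hence $A'=\check u$ and $\eta_A=u-\check u$. The map $u\mapsto u-\check u$ is an increasing bijection of $(0,+\infty)$, piecewise $C^1$, whose derivative is the stated density. We conclude because $\eta_A$ is distributed according to the Lebesgue measure.
\end{proof}

Corollary 8.2 of \cite{AD} corresponds to $\theta_\infty\notin\Theta'$. In the remaining cases, the values of $U$ with $\check U=\theta_\infty$ account for the event $\{A'=\theta_\infty\}$.

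\section{Last passage times}\label{sec:last}

\subsection{A monotone family of L\'evy processes}
Let $\Psi$ be any pruning family. We extend $n$ to $\ell=+\infty$ by $n(\{+\infty\},v>\theta)=\kappa_\theta$. Let $\sum_i\delta_{(s_i,\ell_i,v_i)}$ be a Poisson point measure with intensity $ds\,n(d\ell,dv)$. For $q\le\theta$, consider the subordinator
\[
S^{q,\theta}_s=b((q,\theta])\,s+\sum_i\ell_i\ind_{\{s_i\le s,\ q<v_i\le\theta\}},
\]
whose Laplace exponent is $\psi_\theta-\psi_q$. There are L\'evy processes $X^\theta$, with values in $(-\infty,+\infty]$, whose jumps are the atoms with $v_i>\theta$, and such that
\[
\E[\e^{-\lambda X^\theta_s}]=\e^{s\psi_\theta(\lambda)}\quad(\lambda>0)
\qquad\text{and}\qquad
X^q=X^\theta+S^{q,\theta}.
\]
To build them, ignore at first the infinite jumps, use the L\'evy--It\^o construction for one $\theta$ and the last relation for the others, and then add the infinite jumps. For each $\theta$, $(S^{q,\theta},q\le\theta)$ is independent of $(X^t,t\ge\theta)$.

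For $t\ge\theta$, we set
\[
G_\theta=\sup\{s\ge0;\ X^\theta_s=0\}
\qquad\text{and}\qquad
G_{\theta,t}=\sup\{s<G_\theta;\ X^t_s>0\},
\]
with $\sup\varnothing=0$. When $0<G_\theta<+\infty$, let $m$ be the last time at which $X^\theta$ reaches its minimum over $[0,G_\theta]$. The Vervaat transform is the excursion
\[
V^\theta_s=X^\theta_{(m+s)\bmod G_\theta}-X^\theta_m,\qquad 0\le s\le G_\theta .
\]
We write $\rho(V^\theta)$ for its exploration process.

\begin{theo}\label{theo:last}
Assume that $\psi_\theta$ is not critical. Then $0<G_\theta<+\infty$ a.s., and under $\K^{\eta_\theta}_\theta$:
\begin{enumerate}
\item[(i)] $\rho^\theta$ is distributed as $\rho(V^\theta)$;
\item[(ii)] $(\sigma_t,t\ge\theta)$ is distributed as $(G_{\theta,t},t\ge\theta)$.
\end{enumerate}
If $\psi_\theta$ is sub-critical, then $G_{\theta,t}=G_t$ a.s. for each $t\ge\theta$.
\end{theo}

Applied to $\Psi^{(z)}$, the theorem describes all the laws $\K^z_\theta$ which appear in Theorem \ref{theo:main}. We do not claim that (i) and (ii) hold jointly. The proof occupies the rest of this section. With Corollary \ref{cor:A} and \eqref{eq:kesten}, the theorem has the following consequence.

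\begin{cor}\label{cor:last}
Let $\Psi$ be continuous, and let $U$ be independent of $(X^\theta,\theta\in\Theta)$, with $\sigma$-finite distribution $-d\eta_\theta$. Under $\bN^\Psi$,
\[
(A,\rho^A)\overset{(d)}=(U,\rho(V^U))
\qquad\text{and}\qquad
\bigl(A,(\sigma_t,t\ge A)\bigr)\overset{(d)}=\bigl(U,(G_{U,t},t\ge U)\bigr).
\]
For the shifted family of a critical mechanism, $(\sigma^*_t,t>0)$ is distributed as $(G_t,t>0)$.
\end{cor}

\subsection{Last exit formulas}
Let $X$ have a sub-critical exponent $\psi$, and set $\alpha=\psi'(0)>0$. Then $X$ drifts to $-\infty$. Let $g_y=\sup\{s;\ X_s>y\}$. There are no negative jumps, so $X_{g_y}=y$ whenever $g_y>0$. Since $X$ has infinite variation, $0$ is regular for itself and for both half-lines \cite{B1}. Applying the strong Markov property at the first zero after each rational time, we see that a.s. $g_0$ is positive and is the last zero of $X$. The decreasing limit of $g_y$ as $y\uparrow0$ is a zero of $X$, and hence
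\begin{equation}\label{eq:gcont}
\lim_{y\uparrow0}g_y=g_0\quad\text{a.s.}
\end{equation}

Let $W$ be the scale function: it is continuous, vanishes on $(-\infty,0]$ and has Laplace transform $1/\psi$. We recall three facts from \cite{K}, Chapter 8.
\begin{itemize}
\item Started at $x$, the process $X$ exceeds $y$ with probability $1-\alpha W(y-x)$. Its Green density at $y$ is $\alpha^{-1}-W(y-x)$.
\item Started at $x>0$ and killed at $0$, it exceeds $y>0$ with probability $1-W(y-x)/W(y)$. Its Green density at $y$ is $W(y)-W(y-x)$.
\item If $Y$ is any L\'evy process with no negative jumps and Laplace exponent $\chi$, with $\chi(+\infty)=+\infty$, then for $\lambda>0$,
\begin{equation}\label{eq:res}
\int_0^{+\infty}dt\,\e^{-\lambda t}\,\P(-Y_t\in dx)=(\chi^{-1})'(\lambda)\,\e^{-x\chi^{-1}(\lambda)}\,dx\qquad\text{on }(0,+\infty).
\end{equation}
\end{itemize}

\begin{lem}\label{lem:exit}
Let $X$ be a L\'evy process in a filtration $(\cf_s)$. Let $H(s,y)\ge0$ be measurable for the product of the predictable and Borel $\sigma$-fields. Then
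\begin{equation}\label{eq:exit1}
\int_\R dy\ \E\bigl[H(g_y,y)\ind_{\{g_y>0\}}\bigr]=\alpha\,\E\Bigl[\int_0^{+\infty}H(s,X_s)\,ds\Bigr].
\end{equation}
Similarly, if $X$ denotes the excursion under $\N^\psi$, with its own filtration,
\begin{equation}\label{eq:exit2}
\int_0^{+\infty}dy\ W(y)\,\N^\psi\bigl[H(g_y,y)\ind_{\{g_y>0\}}\bigr]=\N^\psi\Bigl[\int_0^\sigma H(s,X_s)\,ds\Bigr].
\end{equation}
\end{lem}

\begin{proof}
By the monotone class theorem, we can take $H(s,y)=\ind_B\ind_{\{s>t\}}\ind_J(y)$, with $t>0$, $B\in\cf_t$ and $J$ a bounded interval. We have $g_y>t$ if and only if $X$ exceeds $y$ after time $t$. Apply the Markov property at $t$. Both sides are then finite and equal, because the Green density at $y$ is the probability of exceeding $y$ multiplied by $1/\alpha$ in the first case, and by $W(y)$ in the second.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:two}
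Let $q\le\theta$, with $\psi_q$ sub-critical. For $\lambda,\mu>0$,
\[
\E[\e^{-\lambda G_q-\mu G_\theta}]=\psi_q'(0)\,\frac{\partial}{\partial\lambda}\,\psi_\theta^{-1}\bigl(\mu+\psi_\theta\circ\psi_q^{-1}(\lambda)\bigr).
\]
\end{lem}

\begin{proof}
Write $S=S^{q,\theta}$, and let $g^q_y$ and $g^\theta_y$ be the last passage times of $X^q$ and $X^\theta$. Let $f\ge0$ be measurable and vanish on $(-\infty,0]$. We compute
\[
\mathcal I=\int_0^{+\infty}dx\,f(x)\,\E\bigl[\e^{-\lambda g^q_{-x}-\mu g^\theta_{-x}}\bigr].
\]
As $X^\theta\le X^q$, we have $g^\theta_y=g(g^q_y,y)$, where $g(t,y)=\sup\{s<t;\ X^\theta_s>y\}$ is predictable. So \eqref{eq:exit1}, applied to $X^q$ in the filtration of $(X^\theta,S)$, gives
\[
\mathcal I=\psi_q'(0)\int_0^{+\infty}dt\,\e^{-\lambda t}\,\E\bigl[\e^{-\mu g(t,X^\theta_t+S_t)}f(-X^\theta_t-S_t)\bigr].
\]

Fix $t$. On $\{X^\theta_t+S_t<0\}$, the quantity $t-g(t,X^\theta_t+S_t)$ is the first time at which the reversed process $(X^\theta_t-X^\theta_{(t-s)-},\,s\le t)$ goes below $-S_t$. This process is distributed as $X^\theta$, has the same terminal value, and is independent of $S$. Let $T_y=\inf\{s;\ X^\theta_s<-y\}$. The last expectation is thus equal to
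\[
\E\bigl[\e^{-\mu(t-T_{S_t})}f(-X^\theta_t-S_t)\bigr]=\E[k(t-T_{S_t})],
\qquad k(r)=\ind_{\{r>0\}}\,\e^{-\mu r}\,\E[f(-X^\theta_r)].
\]
Here we conditioned on $S$ and used the strong Markov property at $T_{S_t}$.

The subordinator $T$ has Laplace exponent $\psi_\theta^{-1}$ and is independent of $S$. Therefore $Y_t=T_{S_t}-t$ is a L\'evy process with no negative jumps, with Laplace exponent
\[
\chi(\lambda)=\lambda-(\psi_\theta-\psi_q)\circ\psi_\theta^{-1}(\lambda)=\psi_q\circ\psi_\theta^{-1}(\lambda).
\]
Set $w=\chi^{-1}=\psi_\theta\circ\psi_q^{-1}$. We apply \eqref{eq:res}, first to $Y$ and then to $X^\theta$:
\begin{align*}
\mathcal I&=\psi_q'(0)\,w'(\lambda)\int_0^{+\infty}dr\,\e^{-(\mu+w(\lambda))r}\,\E[f(-X^\theta_r)]\\
&=\psi_q'(0)\,w'(\lambda)\,(\psi_\theta^{-1})'(\mu+w(\lambda))\int_0^{+\infty}dx\,f(x)\,\e^{-x\psi_\theta^{-1}(\mu+w(\lambda))}.
\end{align*}
This identifies $\E[\e^{-\lambda g^q_{-x}-\mu g^\theta_{-x}}]$ for a.e. $x>0$. We let $x\downarrow0$ along such values and use \eqref{eq:gcont}.
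\end{proof}

\subsection{Proof of Theorem \ref{theo:last}}

\textit{First case: $\psi_\theta$ is sub-critical.} For each $t\ge\theta$, $\psi_t$ is sub-critical, so a.s. $G_t=\sup\{s;\ X^t_s>0\}\in(0,+\infty)$. As $X^t\le X^\theta$, this is also $G_{\theta,t}$.

We first prove (ii). Let $\theta\le q\le t$. By \eqref{eq:cond} and \eqref{eq:N},
\[
\N^0_q[1-\e^{-\lambda\sigma_q-\mu\sigma_t}]=\psi_t^{-1}\bigl(\mu+\psi_t\circ\psi_q^{-1}(\lambda)\bigr).
\]
We differentiate in $\lambda$ and use Lemmas \ref{lem:K} and \ref{lem:two}. This shows that $(\sigma_q,\sigma_t)$ is distributed under $\K^0_\theta$ as $(G_q,G_t)$. Since the mass process is Markov, it remains to check that $(G_t,t\ge\theta)$ is Markov.

Fix $t$. By excursion theory away from $0$, the paths of $X^t$ before and after its last zero $G_t$ are independent. Given $X^t$, the times $v_i$ attached to its jumps are independent, with laws which depend only on the sizes of the jumps. Hence the following three objects are independent:
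\begin{itemize}
\item the path of $X^t$ on $[0,G_t]$, with the times $v_i$ of its jumps;
\item the path $(X^t_{G_t+s},s\ge0)$;
\item the family $(S^{q,t},\theta\le q\le t)$.
\end{itemize}
For $r\ge t$, $G_r$ is a function of the first one. For $\theta\le q\le t$,
\[
G_q=G_t+\sup\{s\ge0;\ X^t_{G_t+s}+S^{q,t}_{G_t+s}>0\}
\]
is a function of $G_t$ and of the other two. This gives the Markov property, and (ii).

We now prove (i). We drop the index $\theta$. The time $m$ is the beginning of the last excursion of $X$ above its infimum during which $X$ takes a positive value. An excursion starting from level $-y$ is this one if its height exceeds $y$ and if $X$ stays nonpositive after it. The latter event has probability $\alpha W(y)$. The path $V$ is then this excursion stopped at $g_y$, followed by $(y+X_s,s\le T_y)$, where $T_y$ is the passage time at $-y$.

Let $F\ge0$ be measurable. Let $\bar F(\omega,y)$ be the mean of $F$ on the path $\omega$ followed by a copy of $X$ started at $y$ and stopped at $0$. The compensation formula, \eqref{eq:exit2} and the Markov property under $\N^\psi$ give successively
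\begin{align*}
\E[F(V)]&=\alpha\int_0^{+\infty}dy\,W(y)\,\N^\psi\bigl[\bar F(X_{[0,g_y)},y)\ind_{\{g_y>0\}}\bigr]\\
&=\alpha\,\N^\psi\Bigl[\int_0^\sigma\bar F(X_{[0,s)},X_s)\,ds\Bigr]=\alpha\,\N^\psi[\sigma F(X)].
\end{align*}
This is (i).

\smallskip
\textit{Second case: $\eta=\eta_\theta>0$.} Let $\cf_s$ be generated by $(X^t_r,\ r\le s,\ t\ge\theta)$, and let $\P^\eta$ be the law of the L\'evy processes associated with $\Psi^{(\eta)}$. We have
\[
\P^\eta=\e^{-\eta X^\theta_s}\,\P\quad\text{on }\cf_s.
\]
Indeed, $\psi_\theta(\eta)=0$, and for $\theta=t_0<\dots<t_k$ this density applies the Esscher transform to each of the independent terms of $X^\theta=X^{t_k}+\sum_jS^{t_{j-1},t_j}$.

Let $p(x)$ be the probability that $X^\theta$, started at $x$, visits $0$ at a positive time, with $p(+\infty)=0$. By optional stopping, the same probability under $\P^\eta$ is $\e^{\eta x}p(x)$. Thus, for $B\in\cf_s$,
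\[
\P^\eta(B,\ G_\theta>s)=\E[\ind_B\,p(X^\theta_s)]=\P(B,\ G_\theta>s).
\]
By the monotone class theorem, $G_\theta$ and $(X^t_s,\ s<G_\theta,\ t\ge\theta)$ have the same joint law under $\P$ and $\P^\eta$. They determine $V^\theta$ and $(G_{\theta,t},t\ge\theta)$. The result then follows from the first case, applied to $\Psi^{(\eta)}$. \qed

\section{The shifted case}\label{sec:shift}

Let $\psi$ be any critical branching mechanism, and let $\psi_\theta=\psi^{(\theta)}$. By Corollary \ref{cor:all}, the mass after explosion is distributed as $(\sigma^*_{U+t},t\ge0)$. We now express $\sigma^*$ in terms of a single subordinator.

The function $\psi'\circ\psi^{-1}$ is a composition of two Bernstein functions. It vanishes at $0$ and is unbounded. So it is the Laplace exponent of a strictly increasing subordinator $Y$, which we start at $0$.

\begin{theo}\label{theo:sub}
Almost surely, for every $\theta>0$, there is a unique $\gamma(\theta)>0$ such that
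\[
\int_{\gamma(\theta)}^{+\infty}\frac{ds}{Y_s}=\theta .
\]
The process $(\sigma^*_\theta,\theta>0)$ is distributed as $(Y_{\gamma(\theta)-},\theta>0)$.
\end{theo}

For $\psi(\lambda)=\lambda^c$, $c\in(1,2]$, the subordinator $Y$ is stable with index $1-1/c$. In general, $Y$ is also the mass grafted along the spine of the infinite tree; see \cite{AD26}. Notice that $\gamma(\theta)=\int_\theta^{+\infty}Y_{\gamma(q)}\,dq$. This clock comes from \cite{AD13}, where, under the Grey condition, it turns the pieces removed from a finite L\'evy tree into a Bismut decomposition. The theorem is a counterpart of that result for the mass of the infinite tree.

\begin{proof}
Under $\P_y$, start $Y$ at $y>0$. Let $Z$ be its time change by the inverse of $\int_0^\cdot ds/Y_s$; it has lifetime $\zeta=\int_0^{+\infty}ds/Y_s$. By Lamperti's theorem \cite{CLU}, $Z$ is a CB with mechanism $-\psi'\circ\psi^{-1}$. That is, its kernel $Q_t$ on $(0,+\infty)$ has Laplace transform $\e^{-yu_t(\lambda)}$, where $\partial_tu=\psi'\circ\psi^{-1}(u)$ and $u_0=\lambda>0$. Solving this equation, we get
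\begin{equation}\label{eq:Q}
\int Q_t(y,dy')\,\e^{-\lambda y'}=\e^{-y\psi(t+\psi^{-1}(\lambda))}
\qquad\text{and}\qquad
\P_y(\zeta>t)=\e^{-y\psi(t)}.
\end{equation}
In particular, $\zeta$ is a.s. finite. For $Y$ started at $0$, $J_s=\int_s^{+\infty}dr/Y_r$ is therefore finite for $s>0$. Moreover $J_0=+\infty$, because $Y_s/s$ has a finite limit at $0$. So $J$ is a decreasing homeomorphism of $(0,+\infty)$, and $\gamma$ is its inverse.

By \eqref{eq:N}, $\N^\psi[\sigma\e^{-\lambda\sigma}]=1/\psi'\circ\psi^{-1}(\lambda)$. Hence the potential measure of $Y$ is $y\,\N^\psi[\sigma\in dy]$. Let $0=t_0<\dots<t_k$, let $F\ge0$ be bounded and continuous, and let $f\ge0$ vanish on $(-\infty,t_k]$. We use the change of variable $\theta=J_s$, the Markov property of $Y$ at $s$, and then that of $Z$ at $t_k$ with \eqref{eq:Q}. Writing $q=\theta-t_k$, we obtain
\begin{multline*}
\int d\theta\,f(\theta)\,\E\bigl[F(Y_{\gamma(\theta-t_i)},i\le k)\bigr]
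=\int\N^\psi[\sigma\in dy]\ \E_y\bigl[f(\zeta)F(Z_{t_i},i\le k)\bigr]\\
=\int d\theta\,f(\theta)\int\N^\psi[\sigma\in dy]\ \E_y\bigl[F(Z_{t_i},i\le k)\,\psi'(q)Z_{t_k}\e^{-\psi(q)Z_{t_k}}\ind_{\{\zeta>t_k\}}\bigr].
\end{multline*}

Under $\N^0_q$, the distribution of $\sigma_\theta$ is $\e^{-\psi(\theta)y}\N^\psi[\sigma\in dy]$. Let $q\le r\le r'$. Comparing \eqref{eq:cond} with \eqref{eq:Q}, we see that given $\crr_{r'}$, with $\sigma_{r'}=y$, the law of $\sigma_r$ is
\[
\e^{\psi(r')y}\,Q_{r'-r}(y,dy')\,\e^{-\psi(r)y'}.
\]
The exponential factors telescope along the times $\theta-t_i$. The inner integral above is thus
\[
\psi'(q)\,\N^0_q\bigl[\sigma_qF(\sigma_{\theta-t_i},i\le k)\bigr]=\E\bigl[F(\sigma^*_{\theta-t_i},i\le k)\bigr],
\]
by \eqref{eq:kesten}. Replacing $Y$ by its left limits only affects countably many $\theta$. Hence, for a.e. $\theta>t_k$,
\[
\E\bigl[F(Y_{\gamma(\theta-t_i)-},i\le k)\bigr]=\E\bigl[F(\sigma^*_{\theta-t_i},i\le k)\bigr].
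\]
Both sides are right-continuous in $\theta$, so they agree for every $\theta>t_k$.
\end{proof}

We end by showing that the description of the mass given in \cite{AD}, Proposition 9.1, cannot be extended as it stands.

\begin{prop}\label{prop:quad}
The process $(1/\sigma^*_\theta,\theta>0)$ is a subordinator if and only if $\psi$ is quadratic.
\end{prop}

\begin{proof}
If $\psi(\lambda)=\beta\lambda^2$, then $X^\theta_s=B_{2\beta s}-2\beta\theta s$ for a standard Brownian motion $B$. So $2\beta G_\theta=1/\tau_\theta$, where $\tau$ is the first passage process of the Brownian motion $(uB_{1/u},u>0)$. Corollary \ref{cor:last} then gives back the result of \cite{AD}.

Conversely, assume that $\E[\e^{-\lambda/\sigma^*_\theta}]=\e^{-\theta\Phi(\lambda)}$ for a Bernstein function $\Phi$. Then $\Phi'>0$. Set $w=\psi^{-1}$. By \eqref{eq:kesten} and \eqref{eq:N}, for $\lambda,\mu>0$,
\[
M(\lambda,\mu):=\N^\psi\bigl[\sigma\e^{-\lambda/\sigma-\mu\sigma}\bigr]=w'(\mu)\,\e^{-w(\mu)\Phi(\lambda)}.
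\]
The first expression shows that $\partial_\lambda\partial_\mu M=M$. With the second one, this reads
\[
(ww')(\mu)\,\Phi(\lambda)-\frac{(ww')'(\mu)}{w'(\mu)}=\frac1{\Phi'(\lambda)}.
\]
Subtracting this identity at two values of $\lambda$, we find that $ww'$ is constant. As $w(0)=0$, $w^2$ is linear, and $\psi$ is quadratic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} R. Abraham and J.-F. Delmas. A continuum-tree-valued Markov process. \emph{Ann. Probab.} \textbf{40} (2012), 1167--1211.

\bibitem{AD13} R. Abraham and J.-F. Delmas. The forest associated with the record process on a L\'evy tree. \emph{Stochastic Process. Appl.} \textbf{123} (2013), 3497--3517.

\bibitem{AD26} R. Abraham and J.-F. Delmas. Coupling some conditioned L\'evy trees with the Kesten tree. arXiv:2607.01877.

\bibitem{ADHe} R. Abraham, J.-F. Delmas and H. He. Pruning Galton--Watson trees and tree-valued Markov processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{48} (2012), 688--705.

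\bibitem{ADHo} R. Abraham, J.-F. Delmas and P. Hoscheit. Exit times for an increasing L\'evy tree-valued process. \emph{Probab. Theory Related Fields} \textbf{159} (2014), 357--403.

\bibitem{ADV} R. Abraham, J.-F. Delmas and G. Voisin. Pruning a L\'evy continuum random tree. \emph{Electron. J. Probab.} \textbf{15} (2010), 1429--1473.

\bibitem{AP} D. Aldous and J. Pitman. Tree-valued Markov chains derived from Galton--Watson processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{34} (1998), 637--686.

\bibitem{B1} J. Bertoin. \emph{L\'evy Processes}. Cambridge Univ. Press, 1996.

\bibitem{B2} J. Bertoin. A fragmentation process connected to Brownian motion. \emph{Probab. Theory Related Fields} \textbf{117} (2000), 289--301.

\bibitem{BH} H. Bi and H. He. A tree-valued Markov process associated with an admissible family of branching mechanisms. arXiv:1403.0397.

\bibitem{CLU} M. E. Caballero, A. Lambert and G. Uribe Bravo. Proof(s) of the Lamperti representation of continuous-state branching processes. \emph{Probab. Surv.} \textbf{6} (2009), 62--89.

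\bibitem{Ch} L. Chaumont. Excursion normalis\'ee, m\'eandre et pont pour les processus de L\'evy stables. \emph{Bull. Sci. Math.} \textbf{121} (1997), 377--403.

\bibitem{DL} T. Duquesne and J.-F. Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} \textbf{281} (2002).

\bibitem{F} S. Fourati. Vervaat et L\'evy. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{41} (2005), 461--478.

\bibitem{HW} H. He and M. Winkel. Invariance principles for pruning processes of Galton--Watson trees. arXiv:1409.1014.

\bibitem{K} A. E. Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer, 2014.

\bibitem{LL} J.-F. Le Gall and Y. Le Jan. Branching processes in L\'evy processes: the exploration process. \emph{Ann. Probab.} \textbf{26} (1998), 213--252.

\bibitem{Li} Z. Li. Path-valued branching processes and nonlocal branching superprocesses. \emph{Ann. Probab.} \textbf{42} (2014), 41--79.

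\bibitem{M1} G. Miermont. Ordered additive coalescent and fragmentations associated to L\'evy processes with no positive jumps. \emph{Electron. J. Probab.} \textbf{6} (2001), no. 14.

\bibitem{M2} G. Miermont. Self-similar fragmentations derived from the stable tree II: splitting at nodes. \emph{Probab. Theory Related Fields} \textbf{131} (2005), 341--375.

\bibitem{V} W. Vervaat. A relation between Brownian bridge and Brownian excursion. \emph{Ann. Probab.} \textbf{7} (1979), 143--149.

\end{thebibliography}

\end{document}
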